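\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev,nameinlink]{cleveref}

\newcommand{\RR}{\mathbb R}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Discrete Gromov--Wasserstein Duality: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comparing two finite metric measure spaces in the Gromov--Wasserstein (GW) sense amounts to minimizing a generally indefinite quadratic form over their couplings. Rioux, Marks, Passeggeri, and Goldfeld recently showed that this problem, with or without an entropic penalty, is equivalent to an $\inf$-$\sup$ problem over a family of optimal transport costs, and that the solutions of the two problems correspond. Their proof combines convex conjugacy, Sion's minimax theorem, Danskin's theorem, and subdifferential calculus. This note proves the full theorem by completing two squares and applying the definition of convexity once, along a line segment. The only other fact needed is that a continuous function on a compact set attains its minimum.
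\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Wasserstein (GW) distance \cite{memoli} measures how far two metric measure spaces are from being isomorphic through the least distortion of pairwise distances that a coupling can achieve. The distortion is quadratic in the coupling and need not be convex, so the duality theory of optimal transport (OT) is not directly available. For finite spaces, Rioux, Marks, Passeggeri, and Goldfeld \cite[Theorem 1]{rmpg} found a substitute. They express the GW problem and its entropic variant (EGW) as an $\inf$-$\sup$ over two auxiliary vectors, with an (entropic) OT problem inside, and they relate the optimal vectors to the optimal couplings. This variational form underlies the statistical and algorithmic results of \cite{rmpg} and the dual gradient method of \cite{mrp}.

The proof in \cite{rmpg} has two stages. Equality of the optimal values is obtained from the spectral theorem, the Fenchel--Moreau theorem, and Sion's minimax theorem \cite{sion}. The solutions are then matched by computing Clarke subdifferentials with Danskin's theorem and by invoking the sum rule for convex subdifferentials.

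This note gives a short proof of the same theorem which uses none of these results. Once the squares are completed, a saddle point of the two inner problems can be written down and checked in one chain of inequalities. The optimal value and the correspondence between solutions are then read off from the fact that a squared norm is nonnegative and vanishes only at the origin. The regularized and unregularized cases are treated together.

\subsection{Literature review}
Linearizing the GW objective with auxiliary variables is the basis of the duality theory of Zhang, Goldfeld, Mroueh, and Sriperumbudur \cite{zgms} for the quadratic Euclidean problem. Appendix G of that work treats higher even powers of the distance by splitting the objective into a difference of sums of squares, an approach carried further in \cite{paliy}. Costs of conditionally negative type are covered in \cite{hfv}. For concave quadratic programs, \cite[Proposition 1]{krg} gives both the value identity and the correspondence between solutions; no supremum is needed in that case.

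In the indefinite case, the closest work besides \cite{rmpg} is that of Houry, Genans, Feydy, and Vialard \cite[Theorems 2 and 3]{hgfv}. They obtain $\inf$-$\sup$ formulas for the optimal value of general matching problems by adapting Toland's duality \cite{toland} for differences of convex functions. Mroueh \cite{mroueh} derives a related formula for a weak GW problem by completing squares and then applying Sion's theorem. The same structure occurs in statistical mechanics, as the thermodynamic game of Bru and de Siqueira Pedra \cite{bp}; see \cite{bpl} for an abstract theory on compact convex sets.

The devices used below are classical. In particular, the argument along a segment is the standard way to derive the optimality condition for the sum of a smooth function and a convex function, as in \cite[Chapter II, Proposition 2.2]{et}. The contribution of this note is the observation that this one step yields the whole theorem, the exchange of infimum and supremum included. We are not aware of an earlier proof of the full statement that avoids both minimax theorems and subdifferentials.

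\section{Notation and Background}

We write $\|\cdot\|$ for the Euclidean norm and $\Id$ for the identity matrix. The Shannon entropy of a probability vector $x$ is $\sH(x)=-\sum_i x_i\log x_i$, where $0\log 0=0$. It is continuous and concave on the probability simplex.

\subsection{Gromov--Wasserstein Problems}
Let $\mu_0,\mu_1$ be probability measures on finite sets $\mathcal X_0,\mathcal X_1$ which carry kernels $\kappa_i:\mathcal X_i\times\mathcal X_i\to\RR$, and put $k=|\mathcal X_0||\mathcal X_1|$. Viewed as vectors of weights, the couplings of $\mu_0$ and $\mu_1$ form a nonempty compact convex subset $\cK$ of the probability simplex in $\RR^k$. For $p>0$, let $\rC\in\RR^{k\times k}$ have entries $\rC_{(a,b),(a',b')}=2|\kappa_0(a,a')-\kappa_1(b,b')|^p$, and set $\rM=\frac12(\rC+\rC^{\intercal})$. Up to the additive constant $\varepsilon(\sH(\mu_0)+\sH(\mu_1))$, the EGW cost with regularization strength $\varepsilon\geq0$ is
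\begin{equation}
\label{eq:primal}
\min_{x\in\cK}F(x),\qquad F(x)\coloneqq\frac12x^{\intercal}\rM x-\varepsilon\sH(x).
\end{equation}
For $\varepsilon=0$, this is the $p$-th power of the unregularized GW cost. From here on, $\rM$ may be any symmetric matrix. All minima over $\cK$ in this note are attained, since the functions involved are continuous.

\section{The Variational Form}

Given matrices $\rB_0\in\RR^{r_0\times k}$ and $\rB_1\in\RR^{r_1\times k}$, define
\[
L(u,v,x)\coloneqq\frac12\|u\|^2-\frac12\|v\|^2+\left(\rB_1^{\intercal}v-\rB_0^{\intercal}u\right)^{\intercal}x-\varepsilon\sH(x).
\]
The function $L(u,v,\cdot)$ is convex on $\cK$. Up to a constant, its minimization is the (entropic) OT problem with cost vector $\rB_1^{\intercal}v-\rB_0^{\intercal}u$, which we call the \emph{inner problem} at $(u,v)$. The variational form of \cite{rmpg} is
\begin{equation}
\label{eq:dual}
\inf_{u\in\RR^{r_0}}\sup_{v\in\RR^{r_1}}\Phi(u,v),\qquad \Phi(u,v)\coloneqq\min_{x\in\cK}L(u,v,x).
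\end{equation}
As in that work, a pair $(u^{\star},v^{\star})$ \emph{solves} \eqref{eq:dual} if $u^{\star}$ minimizes $\ell(u)\coloneqq\sup_{v\in\RR^{r_1}}\Phi(u,v)$ and $v^{\star}$ maximizes $\Phi(u^{\star},\cdot)$.

\begin{theorem}[Variational form, Theorem 1 in \cite{rmpg}]
\label{thm:main}
Fix $\varepsilon\geq0$ and a symmetric matrix $\rM\in\RR^{k\times k}$. There exist $\rB_0\in\RR^{r_0\times k}$ and $\rB_1\in\RR^{r_1\times k}$ with $r_0,r_1\leq k$ for which
\begin{equation}
\label{eq:split}
\rM=\rB_1^{\intercal}\rB_1-\rB_0^{\intercal}\rB_0.
\end{equation}
For every such pair, \eqref{eq:primal} and \eqref{eq:dual} have the same optimal value, and the following hold.
\begin{enumerate}[leftmargin=*]
\item For every solution $x^{\star}$ of \eqref{eq:primal}, the pair $(u^{\star},v^{\star})=(\rB_0x^{\star},\rB_1x^{\star})$ solves \eqref{eq:dual}, and $x^{\star}$ solves the inner problem at $(u^{\star},v^{\star})$.
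\item For every solution $(u^{\star},v^{\star})$ of \eqref{eq:dual}, the inner problem at $(u^{\star},v^{\star})$ has a solution $\bar x$ which also solves \eqref{eq:primal} and satisfies $(u^{\star},v^{\star})=(\rB_0\bar x,\rB_1\bar x)$.
\item For every $u\in\RR^{r_0}$, all maximizers of $\Phi(u,\cdot)$ lie in $\rB_1\cK$. Restricting \eqref{eq:dual} to $u\in\rB_0\cK$ and $v\in\rB_1\cK$ changes neither its value nor its solutions.
\end{enumerate}
\end{theorem}

The proof starts by completing the squares in $u$ and $v$. Under \eqref{eq:split} we have $x^{\intercal}\rM x=\|\rB_1x\|^2-\|\rB_0x\|^2$, and hence
\begin{equation}
\label{eq:squares}
L(u,v,x)=G(u,x)-\frac12\|v-\rB_1x\|^2,\quad\text{where}\quad G(u,x)\coloneqq F(x)+\frac12\|u-\rB_0x\|^2.
\end{equation}
This identity suggests minimizing $G(u,\cdot)$ first and then choosing $v$ so that the negative square vanishes. The next result confirms that this choice is optimal.

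\begin{proposition}[Explicit saddle point]
\label{prop:saddle}
Assume \eqref{eq:split}, fix $u\in\RR^{r_0}$, and let $z$ be any minimizer of $G(u,\cdot)$ on $\cK$. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $z$ solves the inner problem at $(u,\rB_1z)$;
\item $\rB_1z$ is the unique maximizer of $\Phi(u,\cdot)$, and $\ell(u)=G(u,z)$.
\end{enumerate}
\end{proposition}

\cref{prop:saddle} is proved in \cref{proof:saddle}, and \cref{thm:main} is deduced from it in \cref{proof:main}.

\begin{remark}[Comparison with the original proof]
Item (a) is the content of Lemma 3 in \cite{rmpg}, where it is derived from the subdifferential sum rule and used only to match solutions. The formula for $\ell$ in item (b) appears in the proof of Lemma 2 there, as a consequence of Sion's theorem. We prove (a) directly and obtain (b) from it in one line, so no minimax theorem is needed. To show that a minimizer of $\ell$ lies in $\rB_0\cK$, \cite{rmpg} computes the Clarke subdifferential of $\ell$. Here this follows because the square in the definition of $G$ must vanish at an optimum.
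\end{remark}

\begin{remark}[Choice of decomposition]
We obtain \eqref{eq:split} by polarization, taking $\rB_0=\frac12(\rM-\Id)$ and $\rB_1=\frac12(\rM+\Id)$. For this pair $\rB_1-\rB_0=\Id$, so items (1) and (2) of \cref{thm:main} show that $(u,v)\mapsto v-u$ maps the solutions of \eqref{eq:dual} bijectively onto those of \eqref{eq:primal}. The spectral decomposition used in \cite{rmpg} has $r_0+r_1=\operatorname{rank}(\rM)$ and is preferable for computation when the rank is small. The proof below applies to both.
\end{remark}

\section{Proofs of Main Results}

\subsection{Proof of \texorpdfstring{\cref{prop:saddle}}{Proposition 1}}
\label{proof:saddle}
Set $\psi\coloneqq L(u,\rB_1z,\cdot)$, so that $\psi(z)=G(u,z)$ by \eqref{eq:squares}. For $x\in\cK$ and $t\in(0,1]$, let $x_t\coloneqq z+t(x-z)\in\cK$. Using, in order, the convexity of $\psi$, the identity \eqref{eq:squares}, and the minimality of $z$,
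\[
\begin{aligned}
(1-t)\psi(z)+t\psi(x)\geq\psi(x_t)&=G(u,x_t)-\frac{t^2}{2}\|\rB_1(x-z)\|^2\\
&\geq\psi(z)-\frac{t^2}{2}\|\rB_1(x-z)\|^2.
\end{aligned}
\]
Subtracting $\psi(z)$, dividing by $t$, and letting $t\downarrow0$ gives $\psi(x)\geq\psi(z)$. This proves (a), and shows that $\Phi(u,\rB_1z)=G(u,z)$. For every $v\in\RR^{r_1}$, \eqref{eq:squares} also gives
\[
\Phi(u,v)\leq L(u,v,z)=G(u,z)-\frac12\|v-\rB_1z\|^2,
\]
which proves (b).
\qed

\subsection{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}
\label{proof:main}
Since $\rM$ is symmetric and $\rM=\frac14(\rM+\Id)^2-\frac14(\rM-\Id)^2$, the $k\times k$ matrices $\rB_1=\frac12(\rM+\Id)$ and $\rB_0=\frac12(\rM-\Id)$ satisfy \eqref{eq:split}. Now fix any pair satisfying \eqref{eq:split}, and let $m\coloneqq\min_{\cK}F$. By the definition of $G$, for all $u\in\RR^{r_0}$ and $x\in\cK$,
\begin{equation}
\label{eq:equality}
G(u,x)\geq m,\quad\text{with equality if and only if $x$ solves \eqref{eq:primal} and $u=\rB_0x$.}
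\end{equation}
As $\ell(u)=\min_{x\in\cK}G(u,x)$ by \cref{prop:saddle}(b), it follows that $\ell$ attains its minimum and that this minimum is $m$. The optimal values therefore agree.

For item (1), let $x^{\star}$ solve \eqref{eq:primal} and put $u^{\star}=\rB_0x^{\star}$. By \eqref{eq:equality}, $x^{\star}$ minimizes $G(u^{\star},\cdot)$, with value $m$. \cref{prop:saddle} with $z=x^{\star}$ then shows that $\ell(u^{\star})=m$, that $v^{\star}=\rB_1x^{\star}$ maximizes $\Phi(u^{\star},\cdot)$, and that $x^{\star}$ solves the inner problem at $(u^{\star},v^{\star})$.

For item (2), let $(u^{\star},v^{\star})$ solve \eqref{eq:dual} and let $\bar x$ minimize $G(u^{\star},\cdot)$ on $\cK$. Then $G(u^{\star},\bar x)=\ell(u^{\star})=m$, so $\bar x$ solves \eqref{eq:primal} and $u^{\star}=\rB_0\bar x$ by \eqref{eq:equality}. \cref{prop:saddle} with $z=\bar x$ shows that $v^{\star}=\rB_1\bar x$ and that $\bar x$ solves the inner problem at $(u^{\star},v^{\star})$.

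For item (3), \cref{prop:saddle}(b) shows that, for every $u$, the supremum over $v$ is attained at a single point, which lies in $\rB_1\cK$. The infimum of $\ell$ is attained, and only at points of $\rB_0\cK$ by item (2). The two restrictions thus leave the value and the solutions unchanged.
\qed

\section{Concluding Remarks}
This note has reduced the discrete GW duality theorem of \cite{rmpg} to the identity \eqref{eq:squares} and one convexity inequality. The subdifferential formulas of that work remain relevant to its algorithms, but the duality itself does not depend on them.

The proof uses neither the marginal constraints nor the specific form of the entropy. It holds word for word when $\cK$ is any nonempty compact convex subset of $\RR^k$ and $-\varepsilon\sH$ is replaced by any continuous convex function on $\cK$. Convexity of $\cK$ cannot be dropped. With $\cK=\{-1,1\}\subset\RR$, $\rM=\rB_1=1$, $\rB_0=0$, and no penalty, \eqref{eq:primal} has value $\frac12$, whereas $\Phi(u,v)=\frac12u^2-\frac12v^2-|v|$ and \eqref{eq:dual} has value $0$.

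\begin{thebibliography}{99}

\bibitem{bp}
J.-B. Bru and W. de Siqueira Pedra, \emph{Non-cooperative equilibria of Fermi systems with long range interactions}, Mem. Amer. Math. Soc. \textbf{224} (2013), no.~1052.

\bibitem{bpl}
J.-B. Bru, W. de Siqueira Pedra, and A. O. Lopes, \emph{Abstract theory of Bogoliubov linearizations with application to nonlinear thermodynamic formalism}, arXiv:2605.23576 (2026).

\bibitem{et}
I. Ekeland and R. Temam, \emph{Convex analysis and variational problems}, North-Holland, Amsterdam, 1976.

\bibitem{hfv}
G. Houry, J. Feydy, and F.-X. Vialard, \emph{Gromov--Wasserstein at scale, beyond squared norms}, arXiv:2602.06658 (2026).

\bibitem{hgfv}
G. Houry, F. Genans, J. Feydy, and F.-X. Vialard, \emph{A unified dual method for matching problems}, arXiv:2609.39339 (2026).

\bibitem{krg}
V. Karumanchi, G. Rioux, and Z. Goldfeld, \emph{Approximation analysis of the entropic penalty in quadratic programming}, arXiv:2509.20031 (2025).

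\bibitem{mrp}
J. Marks, G. Rioux, and R. Passeggeri, \emph{Averaged mirror descent and dual gradient methods: convergent algorithms for entropic Gromov--Wasserstein problems}, arXiv:2609.31848 (2026).

\bibitem{memoli}
F. M\'emoli, \emph{Gromov--Wasserstein distances and the metric approach to object matching}, Found. Comput. Math. \textbf{11} (2011), 417--487.

\bibitem{mroueh}
Y. Mroueh, \emph{Barycentric weak inner-product Gromov--Wasserstein}, arXiv:2608.25145 (2026).

\bibitem{paliy}
V. Paliy, \emph{Empirical convergence of even-order Gromov--Wasserstein functionals}, arXiv:2605.11108 (2026).

\bibitem{rmpg}
G. Rioux, J. Marks, R. Passeggeri, and Z. Goldfeld, \emph{Discrete Gromov--Wasserstein duality: algorithms and isomorphism testing}, arXiv:2609.03094 (2026).

\bibitem{sion}
M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{toland}
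J. F. Toland, \emph{Duality in nonconvex optimization}, J. Math. Anal. Appl. \textbf{66} (1978), 399--415.

\bibitem{zgms}
Z. Zhang, Z. Goldfeld, Y. Mroueh, and B. K. Sriperumbudur, \emph{Gromov--Wasserstein distances: entropic regularization, duality and sample complexity}, Ann. Statist. \textbf{52} (2024), 1616--1645.

\end{thebibliography}

\end{document}
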